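\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\vev}[1]{\langle#1\rangle}
\newcommand{\vvev}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\z}{\bar z}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bm}{\mathbf m}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The Semiclassical Propagator for Arbitrarily Many Interacting Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the semiclassical coherent-state propagator, with the Solari-Kochetov phase included, gives the logarithm of the exact amplitude for $N$ interacting spins to within $O(N/j)$ at any fixed time. The estimate covers finite-range hamiltonians in any dimension and complex trajectories near a real one. It places no restriction on $N$, and it remains effective up to times of order $\ln j$. The corrections form an asymptotic series whose optimal truncation leaves an exponentially small error per spin. We show by example that the orders $N/j$ and $\ln j$ are sharp, and we deduce that the N\'eel state of a large-spin antiferromagnet has no dynamical phase transition before a time of order $\ln j$.
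\end{abstract}

\section{Introduction}

The coherent-state path integral for spin \cite{klauder,kuratsuji} suggests that, for large $j$, a transition amplitude is the exponential of the action of a complex classical trajectory, multiplied by a fluctuation determinant. Solari \cite{solari} and Kochetov \cite{kochetov} found that an extra phase is also needed. Stone, Park and Garg \cite{spg} traced this phase to an anomaly in the determinant. Their derivation was formal, and they supported it by checking the resulting propagator through $O(T^2)$ and under composition. The formula has since been applied to tunnelling \cite{gkps}, rewritten in terms of Weyl symbols \cite{pletyukhov,blgs}, and extended to many spins and to other groups \cite{braungarg,viscondi}. The many-spin version is the starting point for trace formulae for spin chains \cite{waltner}. These treatments do not bound the error.

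For a fixed number of spins, rigorous results come from Berezin-Toeplitz quantization. Charles and Le Floch \cite{clf}, following Borthwick, Paul and Uribe \cite{bpu} and others, obtained the propagator to all orders on compact time intervals, with an absolute error smaller than any power of $1/j$. Deleporte and Le Floch \cite{dlf} have developed an analytic calculus of Fourier integral operators on a fixed phase space, with exponentially small errors. In flat space, Hagedorn and Joye \cite{hj} proved exponentially accurate norm estimates up to logarithmic times. None of these results is uniform in the number of degrees of freedom. Moreover, the normalized amplitude for $N$ spins is typically exponentially small in $N$, even on the classical trajectory, so an absolute error bound says little about it.

Two kinds of result are uniform in $N$. Fr\"ohlich, Knowles and Lenzmann \cite{fkl} proved that local observables follow the classical motion, but this does not determine amplitudes. Wild and Alhambra \cite{wa} proved that a cluster expansion for the logarithm of a return amplitude converges at short times. Applied directly to our hamiltonians, their estimate reaches $T=O(1/j)$. At longer times amplitudes can vanish, and their zeros can accumulate as $N\to\infty$ to produce a dynamical phase transition \cite{heyl}.

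In this paper we control the \emph{logarithm} of the propagator, to all orders in $1/j$, uniformly in $N$, and up to times of order $\ln j$. We use several standard tools: the expansion about a moving coherent state \cite{hepp}, the Combes-Thomas estimate \cite{ct}, the weakening of couplings in the manner of Glimm, Jaffe and Spencer \cite{gjs}, and Dobrushin's inductive proof that a partition function does not vanish \cite{dobrushin}. An analogue of our result for real Laplace integrals in high dimension may be found in \cite{sjostrand}. The new step is a way of removing the couplings one at a time in which the exact spin equations of motion supply a small factor at each removal. No functional integral has to be defined.

The paper is arranged as follows. In section two we describe the class of hamiltonians and state the result. In section three we pass to a frame that moves with the complex trajectory, and extract the action. In section four we bound the Green function of the fluctuations and identify the Solari-Kochetov prefactor. Section five contains exact identities for the correlation functions. In section six we use them to dissect the lattice, and in section seven we obtain the expansion in $1/j$. Section eight treats two examples. Two estimates are deferred to appendices.

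\section{Spin Coherent States}

We place a spin $j$ at each of the $N$ points of a set $\Lambda$. The set carries a metric $d$ in which every ball of radius $r$ contains at most $c_0(1+r)^D$ points. A finite piece of $\mathbb Z^D$, or a periodic box, will do. We write
\[
n=2j,\qquad \epsilon=n^{-1/2}.
\]

The spin-$j$ space is the symmetric part of $(\mathbb C^2)^{\otimes n}$. The coherent state $e^{z\hat J_+}\ket{j,-j}$ is $u^{\otimes n}$ with $u=(z,1)^{\rm T}$, and the corresponding bra is $v^{\otimes n}$ with $v=(\z,1)$. We treat $z$ and $\z$ as independent. They determine a point $\bm$ of the complexified unit sphere through
\begin{equation}
\pi=\frac{uv}{vu}=\tfrac12(1+\bm\cdot\boldsymbol\sigma).
\end{equation}
The south pole is the spinor $\ket\dn=(0,1)^{\rm T}$. We write $\pi_\dn$, $\pi_\up$ for the projectors on spin down and spin up, and $\sigma^+=\ket\up\bra\dn$, $\sigma^-=\ket\dn\bra\up$.

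Given $2\times2$ matrices $\tau_1,\dots,\tau_r$, let $\Sigma(\tau_1,\dots,\tau_r)$ be the sum over all ways of letting them act on $r$ distinct factors of $(\mathbb C^2)^{\otimes n}$. We define
\begin{equation}
\Op\Big(\prod_{a=1}^r\tr\pi\tau_a\Big)=\frac{\Sigma(\tau_1,\dots,\tau_r)}{n(n-1)\cdots(n-r+1)},
\label{op}
\end{equation}
and extend this linearly, and multiplicatively over different sites. The normalized coherent-state expectation value of $\Op f$ is $f$. Since this expectation value determines the operator, $\Op$ is well defined, takes real polynomials to hermitian operators, and is covariant under $SL(2,\mathbb C)$ acting separately at each site.

Our hamiltonians are
\begin{equation}
\hat H(t)=n\Op h(t),\qquad h=\sum_{y\in\Lambda}h_y(t,\bm).
\end{equation}
Here $h_y$ is a polynomial of degree at most $p$ in the spins of the ball $\Delta_y=\{x:d(x,y)\le R\}$, with coefficients piecewise continuous in $t$. We may assume $p\ge3$. The classical hamiltonian of \cite{spg} is then $H=nh$. Our bounds depend only on the size of the coefficients, so they also apply when a different operator ordering makes $h$ depend on $j$.

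Let $K=\bra{\zeta_f}U(T)\ket{\zeta_i}$ be the exact propagator between products of coherent states. The classical trajectory solves
\begin{equation}
\dot z_x=-i(1+\z_xz_x)^2\frac{\partial h}{\partial\z_x},\qquad
\dot{\z}_x=i(1+\z_xz_x)^2\frac{\partial h}{\partial z_x},
\label{hamilton}
\end{equation}
with $z(0)=\zeta_i$ and $\z(T)=\bar\zeta_f$. Its action is
\begin{equation}
S=j\sum_x\Big\{\ln(1+\bar\zeta_{f,x}z_x(T))+\ln(1+\z_x(0)\zeta_{i,x})
+\int_0^T\frac{\dot{\z}_xz_x-\z_x\dot z_x}{1+\z_xz_x}\,dt\Big\}-i\int_0^TH\,dt.
\label{action}
\end{equation}
The semiclassical propagator \cite{spg,braungarg} is
\begin{equation}
K_{\rm scl}=\det\left[\frac{(1+\bar\zeta_{f,x}z_x(T))(1+\z_y(0)\zeta_{i,y})}{2j}
\frac{\partial^2S}{\partial\bar\zeta_{f,x}\partial\zeta_{i,y}}\right]^{1/2}
\exp\Big\{S+\frac i2\int_0^T\sum_xA_x\,dt\Big\},
\label{scl}
\end{equation}
where
\begin{equation}
A_x=\frac12\Big(\frac{\partial}{\partial\z_x}(1+\z_xz_x)^2\frac{\partial h}{\partial z_x}
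+\frac{\partial}{\partial z_x}(1+\z_xz_x)^2\frac{\partial h}{\partial\z_x}\Big).
\label{Ax}
\end{equation}
The square root is continued along the trajectory from $t=0$. In sections three and four we give a form of (\ref{scl}) that also makes sense where the stereographic coordinates fail.

We make two assumptions, which involve a small number $\delta$.
\begin{enumerate}
\item[(a)] The coefficients of each $h_y$ differ by at most $\delta$ from those of a polynomial $h_y^0$ of the same kind, whose coefficients are real and bounded by one. The case $h=h^0$ is that of unitary evolution.
\item[(b)] At each site, the point $\zeta_{f,x}$ is within an angle $\delta$ of the endpoint of the real trajectory of $h^0$ that starts at $\zeta_i$.
\end{enumerate}

\medskip\noindent{\bf Theorem.} {\it There is a constant $C_*$, depending only on $c_0$, $D$, $R$ and $p$, with the following property. Put $E_*=e^{C_*(1+T)}$, and suppose that $\delta\le1/E_*$ and $2j\ge E_*$. Then there is a unique complex trajectory near the real one that obeys the boundary conditions. The propagator $K$ does not vanish, and, for a suitable branch of the logarithm and every integer $r\ge1$,
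\begin{equation}
\left|\,\ln\frac K{K_{\rm scl}}-\sum_{k=1}^{r-1}\frac{L_k}{(2j)^k}\right|\le N\,r!\left(\frac{E_*}{2j}\right)^r.
\label{main}
\end{equation}
The coefficients $L_k$ are given by an explicit recursion. They depend on $h$, $T$ and the endpoints, but not on $j$.}
\medskip

Taking $r=1$ shows that the error per spin tends to zero for $T\le c\ln j$, whenever $c<1/C_*$. Taking $r=\lfloor2j/E_*\rfloor$, and using $r!/r^r\le2^{1-r}$, makes the right-hand side at most
\begin{equation}
4N\,2^{-2j/E_*}.
\label{optimal}
\end{equation}
At fixed $T$, the truncated series therefore gives $K$ itself with a small relative error even when $N$ grows exponentially with $j$, at a small enough rate.

From now on $C$ denotes a constant depending only on $c_0,D,R,p$, and $E$ denotes a quantity of the form $e^{C(1+T)}$. Both may increase from one appearance to the next. We shall impose finitely many conditions of the form $\delta\le1/E$ or $\epsilon\le1/E$, and $E_*$ is chosen at the end to meet them all.

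\section{Spin Action}

Hamilton's equations (\ref{hamilton}) describe the precession of each spin in the field $\mathbf f_x=\partial h/\partial\bm_x$. We lift them to $SL(2,\mathbb C)$ by writing
\begin{equation}
\pi_x=g_x\pi_\dn g_x^{-1},\qquad i\dot g_x=(\mathbf f_x\cdot\boldsymbol\sigma)\,g_x.
\label{frame}
\end{equation}
If $u_{i,x}$ and $v_{f,x}$ are the spinors of the two endpoints, the boundary conditions are
\begin{equation}
u_{i,x}=\chi_{i,x}\,g_x(0)\ket\dn,\qquad v_{f,x}\,g_x(T)=\chi_{f,x}\bra\dn,
\label{bc}
\end{equation}
for some numbers $\chi_{i,x}$, $\chi_{f,x}$. Let $g^0_x(t)\in SU(2)$ be the lift of the real trajectory of $h^0$. In appendix A we show that (\ref{frame}) and (\ref{bc}) have a solution with
\begin{equation}
\max_{x,t}\|g_x(t)-g^0_x(t)\|\le E\delta.
\label{close}
\end{equation}

We now remove the constant and linear terms of $h$ about this trajectory, $\bm^{\rm cl}(t)$, by setting
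\begin{equation}
h'_y=h_y(\bm)-h_y(\bm^{\rm cl})-\sum_x(\bm_x-\bm_x^{\rm cl})\cdot\frac{\partial h_y}{\partial\bm_x}(\bm^{\rm cl}).
\end{equation}
We regard $h'_y$ as a function of $\pi'_x=g_x^{-1}\pi_xg_x$. If $\eta$, $\bar\eta$ are the stereographic coordinates of $\pi'$, then $\bm-\bm^{\rm cl}$ is linear in the three variables
\begin{equation}
(\xi^+,\xi^-,\xi^0)=(\tr\pi'\sigma^+,\,\tr\pi'\sigma^-,\,\tr\pi'\pi_\up)
=\frac{(\bar\eta,\,\eta,\,\bar\eta\eta)}{1+\bar\eta\eta}.
\end{equation}
Thus $h'_y$ is a polynomial in the $\xi$'s of the ball $\Delta_y$, \emph{with no constant or linear term}. Its coefficients are bounded by $C$. By (\ref{close}), they are within $\delta'=E\delta$ of those of the polynomial built in the same way from $h^0$ and $g^0$, whose operator is hermitian.

Let $\hat H'_y=n\Op h'_y$, let $U'$ be the evolution generated by $\sum_y\hat H'_y$, and let $\ket0$ be the state with every spin down. The operator $\hat g=\bigotimes_xg_x^{\otimes n}$ is the evolution generated by the linear terms that we removed. Covariance of $\Op$ therefore gives
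\[
U(T)=\exp\Big\{-in\int_0^T\Big(h-\sum_x\mathbf f_x\cdot\bm_x\Big)dt\Big\}\;\hat g(T)\,U'(T)\,\hat g(0)^{-1},
\]
with the integrand evaluated on the trajectory. Using (\ref{bc}), we find the exact factorization
\begin{equation}
K=e^S\bra0U'(T)\ket0,\qquad
e^S=\prod_x(\chi_{f,x}\chi_{i,x})^n\exp\Big\{-in\int_0^T\Big(h-\sum_x\mathbf f_x\cdot\bm_x\Big)dt\Big\}.
\label{factor}
\end{equation}

To see that this $S$ is the action, write $g\ket\dn=\mu(t)(z,1)^{\rm T}$ at each site. Then $\chi_i=1/\mu(0)$ and $\chi_f=\mu(T)(1+\bar\zeta_fz(T))$, while (\ref{frame}) gives
\[
-i\,\mathbf f\cdot\bm=\bra\dn g^{-1}\dot g\ket\dn=\frac{\dot\mu}\mu+\frac{\z\dot z}{1+\z z}.
\]
Each site therefore contributes
\[
2j\Big\{\ln(1+\bar\zeta_fz(T))-\int_0^T\frac{\z\dot z}{1+\z z}\,dt\Big\}
\]
to $S+i\int H\,dt$. Adding the integral of $j\,\partial_t\ln(1+\z z)$, and subtracting its boundary values, turns this into (\ref{action}).

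\section{Fluctuation Determinant}

We shall need to switch off the terms of the hamiltonian one at a time. For $s\in[0,1]^\Lambda$ we put
\begin{equation}
\hat H_s=\sum_ys_y\hat H'_y,
\end{equation}
and denote its evolution by $U_s$. The physical case is $s=\mathbf 1$. All the bounds below are uniform in $s$.

The part of $h'_y$ that is quadratic in $\eta$ and $\bar\eta$ is
\[
\bar\eta\sA_y\eta+\tfrac12\bar\eta\sB_y\bar\eta+\tfrac12\eta\sC_y\eta,
\]
with $\sB_y$ and $\sC_y$ symmetric. We write $\sA=\sum s_y\sA_y$, and similarly for $\sB$ and $\sC$. The linearized motion of $(\eta,\bar\eta)^{\rm T}$ is generated by
\begin{equation}
\cL=\sum_ys_y\cL_y=\begin{pmatrix}-i\sA&-i\sB\\ i\sC&i\sA^{\rm T}\end{pmatrix}.
\end{equation}
Let $M(t,t')$ be its evolution matrix, and let $M_{ab}(t)$ be the $N\times N$ blocks of $M(t,0)$. The Green function of $\partial_t-\cL$ with the boundary conditions $\eta(0)=\bar\eta(T)=0$ is
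\begin{equation}
G(t,t')=\theta(t-t')M(t,t')-M(t,0)\,\Pi\,M(T,t'),\qquad
\Pi=\begin{pmatrix}0&0\\0&M_{22}(T)^{-1}\end{pmatrix}.
\label{green}
\end{equation}

We must check that $G$ exists and decays. In the hermitian case the motion conserves $\|\bar\eta\|^2-\|\eta\|^2$, so
\[
M_{22}^\dagger M_{22}=1+M_{12}^\dagger M_{12}.
\]
Both $M_{22}^{-1}$ and $\Gamma=M_{12}M_{22}^{-1}$ then have norm at most one. In the general case, fix a site $x'$ and conjugate $\cL$ by the diagonal matrix $e^{\gamma_0d(x,x')}$, as in \cite{ct}. Because the range is finite, the result differs from a generator of the hermitian type by at most $C(\delta'+\gamma_0)$ in norm. Its evolution matrix differs by at most $C(\delta'+\gamma_0)Te^{CT}$. We choose $\gamma_0=1/E$, and $\delta$ small enough, so that this is below $1/4$. The norms of $M_{22}(t)^{-1}$ and $\Gamma(t)$ are then at most two, with or without the conjugation. It follows that
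\begin{equation}
|G_{xx'}(t,t')|+|(M_{22}^{-1})_{xx'}|\le E\,e^{-\gamma_0d(x,x')}.
\label{decay}
\end{equation}

We define the gaussian amplitude by
\begin{equation}
Z_0(s)=\exp\Big\{-\frac i2\int_0^T\tr\sC\Gamma\,dt\Big\}
=\det M_{22}(T)^{-1/2}\exp\Big\{\frac i2\int_0^T\tr\sA\,dt\Big\}.
\label{Z0}
\end{equation}
The two forms agree because $\partial_t\ln\det M_{22}=i\tr(\sA+\sC\Gamma)$. The amplitude factorizes over groups of terms with disjoint supports. If all the terms with $s_y\ne0$ lie within a set of sites $X$, then $\sC$ has rank at most $|X|$, and
\begin{equation}
|Z_0(s)|^{-1}\le e^{CT|X|}.
\label{Z0bound}
\end{equation}

We next show that
\begin{equation}
K_{\rm scl}=e^SZ_0(\mathbf 1).
\label{identify}
\end{equation}
The fluctuation variables of \cite{spg} are $\delta z_x/(1+\z_xz_x)$ and $\delta\z_x/(1+\z_xz_x)$. Since $g_x$ preserves $d\z\,dz/(1+\z z)^2$, they equal $e^{i\vartheta_x}\eta_x$ and $e^{-i\vartheta_x}\bar\eta_x$ for some complex $\vartheta_x(t)$. This change of variables subtracts $\dot\vartheta_x$ from $\sA_{xx}$, and multiplies $\det M_{22}$ by $\exp\{-i\sum_x(\vartheta_x(T)-\vartheta_x(0))\}$. The two effects cancel in (\ref{Z0}), so we may evaluate $Z_0$ in the new variables.

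In these variables $2i\sA_{xx}$ is the difference of the two diagonal entries of $\cL$ at site $x$. On linearizing (\ref{hamilton}), the time derivative of $1+\z_xz_x$ drops out of this difference, and we find $\sA_{xx}=A_x$. The Hamilton-Jacobi relation $\partial S/\partial\zeta_{i,y}=2j\z_y(0)/(1+\z_y(0)\zeta_{i,y})$ gives
\[
\frac{\partial^2S}{\partial\bar\zeta_{f,x}\partial\zeta_{i,y}}
=\frac{2j}{(1+\z_y(0)\zeta_{i,y})^2}\frac{\partial\z_y(0)}{\partial\bar\zeta_{f,x}}
=\frac{2j\,(M_{22}^{-1})_{yx}}{(1+\z_y(0)\zeta_{i,y})(1+\bar\zeta_{f,x}z_x(T))}.
\]
The determinant in (\ref{scl}) is therefore $\det M_{22}^{-1}$, and (\ref{identify}) follows.

We shall also need the variation of $Z_0$ with $s_y$. The matrix
\[
P(t)=M(t,0)\,\Pi\,M(T,t)
\]
projects onto the solutions with $\eta(0)=0$, along those with $\bar\eta(T)=0$. The motion preserves the symplectic form $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so both subspaces are lagrangian. Hence $P^{\rm T}\Omega+\Omega P=\Omega$, and in particular $P_{11}^{\rm T}+P_{22}=1$. Since $\partial_{s_y}\ln\det M_{22}(T)=\int\tr P\cL_y\,dt$, we obtain
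\begin{equation}
\frac{\partial\ln Z_0}{\partial s_y}=-i\int_0^T\overline Q_y\,dt,\qquad
\overline Q_y=-\tr\sA_yP_{11}-\tfrac12\tr\sB_yP_{21}+\tfrac12\tr\sC_yP_{12}.
\label{dZ0}
\end{equation}
The Solari-Kochetov term has been used here to replace $P_{22}$ by $P_{22}-1=-P_{11}^{\rm T}$.

\section{Correlation Functions}

At each site we introduce three operators, which we call \emph{letters}:
\[
b=\epsilon\hat J_-,\qquad b^\dagger=\epsilon\hat J_+,\qquad c=\epsilon\nu,\qquad\text{where }\nu=\hat J_3+j.
\]
The commutation relations and the value of the Casimir operator become
\begin{equation}
[b,b^\dagger]=1-2\epsilon c,\qquad[b,c]=\epsilon b,\qquad[b^\dagger,c]=-\epsilon b^\dagger,\qquad
c=\epsilon(b^\dagger b+c^2)-\epsilon^2c.
\label{algebra}
\end{equation}
A \emph{word} $w$ is a product of $|w|$ letters. We say that an operator is of type $\cR_k$ if it can be written as
\[
\sum_{e\ge1}\epsilon^e\sum_w\kappa_{e,w}\,w,\qquad\sum_w|\kappa_{e,w}|\le C^e,
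\]
where the $\kappa_{e,w}$ do not depend on $n$, and the words obey three conditions: their letters lie within $2R$ of a given site, $|w|\le p$, and $e+k-|w|$ is even and non-negative. For example, the last equation in (\ref{algebra}) shows that $c$ is of type $\cR_1$.

We claim that
\begin{equation}
\hat H'_y=Q_y+V_y,\qquad Q_y=b^\dagger\sA_yb+\tfrac12b^\dagger\sB_yb^\dagger+\tfrac12b\,\sC_yb,
\label{split}
\end{equation}
with $V_y$ of type $\cR_2$. To see this, use the product rule
\[
\Sigma(\tau_1)\Sigma(\tau_2,\dots,\tau_r)=\Sigma(\tau_1,\dots,\tau_r)+\sum_{a\ge2}\Sigma(\tau_2,\dots,\tau_1\tau_a,\dots,\tau_r).
\]
If the arguments are listed in the order $\sigma^+,\pi_\up,\sigma^-$, each product $\tau_1\tau_a$ is $0$ or $\pi_\up$. Also $\Sigma(\sigma^+)$, $\Sigma(\pi_\up)$, $\Sigma(\sigma^-)$ are $b^\dagger/\epsilon$, $c/\epsilon$, $b/\epsilon$. By induction, $n\Op$ of a monomial of degree $r\ge2$ in the $\xi$'s is an integer combination of terms
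\begin{equation}
\epsilon^{2r-2-|w|}\,w,\qquad|w|\le r,
\label{monomial}
\end{equation}
multiplied by factors $(1-a\epsilon^2)^{-1}$ with $a<p$ that come from the denominator in (\ref{op}). The only word of length $r$ is the ordered product of the corresponding letters. Terms without a power of $\epsilon$ therefore arise only when $r=|w|=2$. Those that contain no $c$ make up $Q_y$. In the others we replace one $c$ by using (\ref{algebra}). This proves (\ref{split}).

With $\phi=(b,b^\dagger)^{\rm T}$, equations (\ref{algebra}) and (\ref{split}) give
\begin{equation}
i[\hat H_s,\phi]=\cL\phi+\mathcal N,
\label{heis}
\end{equation}
where each component of $\mathcal N$ is of type $\cR_1$.

Now let $W$ be a list of letters $w_l$, at sites $x_l$ and times $t_l\in[0,T]$. Letters at equal times come with a specified order. We insert them into the evolution and define
\begin{equation}
\vev W_s=\frac{\bra0\mathcal T\,W\,U_s(T)\ket0}{Z_0(s)},\qquad\cZ(s)=\vev1_s,
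\end{equation}
where $\mathcal T$ denotes time ordering. By (\ref{factor}) and (\ref{identify}), the quantity we want is
\begin{equation}
K/K_{\rm scl}=\cZ(\mathbf 1).
\end{equation}

Consider $\vev{\phi(t)W}_s$ as a function of $t$. Between the times $t_l$ it evolves according to (\ref{heis}). At $t_l$ it jumps by the correlation function in which $w_l$ is replaced by $[\phi,w_l]$. It obeys the boundary conditions of $G$, because $b\ket0=0$ and $\bra0b^\dagger=0$. We therefore have the exact Schwinger-Dyson identity
\begin{equation}
\vev{\phi(t)W}_s=\sum_lG(t,t_l)\vev{[\phi,w_l](t_l)\,(W\setminus w_l)}_s+\int_0^TG(t,t')\vev{\mathcal N(t')W}_s\,dt'.
\label{SD}
\end{equation}
At equal times, the step function in (\ref{green}) is one if $w_l$ stands to the right of $\phi$, and zero otherwise. We call the terms in the sum \emph{contractions}, and the last term a \emph{vertex}. Each contraction has a scalar part, which removes two letters, and a part that replaces them by one letter and carries a factor $\epsilon$.

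From (\ref{dZ0}),
\begin{equation}
\frac{\partial}{\partial s_y}\vev W_s=-i\int_0^T\vev{(Q_y-\overline Q_y+V_y)(t)\,W}_s\,dt.
\label{ds}
\end{equation}
Apply (\ref{SD}) to the right-hand letter of each monomial in $Q_y$. Its scalar contraction with the left-hand letter is an entry of $-P\Omega$, and these contractions add up to $\overline Q_y$. They therefore cancel in (\ref{ds}). Every remaining term carries a factor $\epsilon$, except for the scalar contractions with letters of $W$. In those terms we apply (\ref{SD}) again, to the other letter of $Q_y$.

The outcome is an expression for $\partial_{s_y}\vev W_s$ as a linear combination of correlation functions, with sums over sites and integrals over times. In each of them a set $I$ of at most two letters has been deleted from $W$, and at most $q=p+1$ new letters have been added. \emph{A term without a factor $\epsilon$ has $|I|=2$ and no new letters.}

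Put $\gamma=\gamma_0/(q+1)$, and give a new letter at $x$ the weight $\rho\,e^{\gamma d(x,y)}$, where $\rho\ge1$ is arbitrary. For fixed $I$, the sum of the absolute values of the coefficients, each multiplied by the weights of its new letters, is at most
\begin{equation}
E\,\big(\epsilon\rho^q+\delta_{|I|,2}\big)\prod_{l\in I}e^{-\gamma d(x_l,y)}.
\label{step}
\end{equation}
Indeed, each term contains at most two Green functions, and each of these runs from $\Delta_y$ to some site $x'$. Every new letter lies within $2R$ of $y$ or of one such $x'$. By (\ref{decay}), a factor $Ee^{-\gamma d(x',y)}$ is left after the exponential weights of the new letters have been absorbed. For a contraction with $W$, this is the factor shown in (\ref{step}). For a vertex we sum over $x'$, using
\begin{equation}
\Theta\equiv\max_x\sum_ye^{-\gamma d(x,y)}\le C\gamma^{-D}\le E.
\end{equation}
The time integrals cost at most a factor $(1+T)^2$.

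Finally, we need a direct bound for an isolated cluster. Suppose that the letters of $W$, and all the terms with $s_y\ne0$, lie within a set of sites $X$. Give the letters positive numbers $\theta_l$ whose sum at each site is at most one. In appendix B we show that
\begin{equation}
|\vev W_s|\le E_1^{|X|}\prod_lE_1\theta_l^{-1/2},
\label{apriori}
\end{equation}
where $E_1\ge1$ is a fixed constant of type $E$.

\section{Dissection of the Lattice}

We shall grow a cluster around the letters of $W$ by visiting each coupling that touches it, once only. At each visit we use
\begin{equation}
\vev W_s=\vev W_s\big|_{s_y=0}+\int_0^{s_y}ds_y'\,\frac{\partial}{\partial s'_y}\vev W_{s'},
\label{ftc}
\end{equation}
where $s'$ agrees with $s$ except in the entry $y$. The first term cuts the coupling. The second enlarges the cluster, but (\ref{step}) will make it small.

A \emph{stage} of this process consists of couplings $s$, a set $F\subset\Lambda$ of visited terms, a set $X$ of sites, and a list $W$ with positive numbers $\theta_l$. We require that
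\begin{enumerate}
\item[(i)] $X$ contains the sites of all the letters, and contains $\Delta_y$ whenever $y\in F$ and $s_y\ne0$;
\item[(ii)] at every site $x$,
\[
\sum_{l:\,x_l=x}\theta_l\le\frac12+\frac1{2\Theta}\sum_{y\in F}e^{-\gamma d(x,y)}.
\]
\end{enumerate}
The right-hand side in (ii) never exceeds one. Let $\partial X$ be the set of $y\notin F$ for which $\Delta_y$ meets $X$. We assign to the stage the weight
\begin{equation}
\Phi=E_1^{|X|}\,4^{|\partial X|}\prod_l\rho_l,\qquad
\rho_l=E_1\theta_l^{-1/2}+L\sum_{y\notin F}e^{-\gamma d(x_l,y)},
\label{Phi}
\end{equation}
where $L\ge1$ will be chosen below. The second term in $\rho_l$ is a reserve that pays for contractions with terms not yet visited.

We write $s^F$ for $s$ with its entries in $F$ set to zero. We call $s$ \emph{good} if
\begin{equation}
|\cZ((s^F)^{\{y\}})|\le2\,|\cZ(s^F)|\qquad\text{for all }F\subset\Lambda\text{ and }y\in\Lambda.
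\label{good}
\end{equation}
Since $\cZ(0)=1$, a good $s$ has $\cZ(s)\ne0$. We claim that every stage for which $s^F$ is good obeys
\begin{equation}
|\vev W_s|\le\Phi\,|\cZ(s^F)|.
\label{claim}
\end{equation}

The proof is by induction on the number of unvisited terms. Suppose first that $\partial X$ is empty, as it is when $F=\Lambda$. The visited terms with non-zero coupling lie inside $X$, and the unvisited terms lie outside it. Hence
\[
\vev W_s=\vev W_{s-s^F}\,\cZ(s^F),
\]
and (\ref{claim}) follows from (\ref{apriori}).

Otherwise choose $y\in\partial X$, put $F'=F\cup\{y\}$, and apply (\ref{ftc}). All the terms on the right have the same $s^{F'}$, which is good. The first term is a stage with visited set $F'$ and the same $X$. It has lost one element of $\partial X$, so its weight is at most $\Phi/4$.

We expand the derivative in the second term as in section five. To each resulting correlation function we attach a stage with visited set $F'$. We enlarge $X$ by $\Delta_y$ and by the sites of the new letters, and give a new letter at $x$ the number
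\[
\theta=\frac{e^{-\gamma d(x,y)}}{2q\Theta}.
\]
Conditions (i) and (ii) continue to hold. The sets $X$ and $\partial X$ gain at most $C$ elements, which costs a factor $E$ in (\ref{Phi}). The weight of a new letter is at most $EL\,e^{\gamma d(x,y)}$. The weight of an old letter falls to
\[
\rho_l'=\rho_l-L\,e^{-\gamma d(x_l,y)}.
\]
By (\ref{step}), with $\rho=EL$, the total weight of these stages, including their coefficients, is at most
\begin{align}
&E\,E_1^{|X|}4^{|\partial X|}\,(\epsilon L^q+L^{-2})\sum_I\;\prod_{l\in I}Le^{-\gamma d(x_l,y)}\prod_{l\notin I}\rho'_l\nonumber\\
&\qquad\le E_2\,(\epsilon L^q+L^{-2})\,\Phi.
\label{gain}
\end{align}
In the second line we extended the sum to all subsets $I$, when it becomes $\prod_l\rho_l$. The constant $E_2$ is of type $E$ and does not depend on $L$. We now fix $L^2=8E_2$, and require $E_2L^q\epsilon\le1/8$. The inductive hypothesis then gives
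\begin{equation}
\left|\int_0^{s_y}ds'_y\,\frac{\partial}{\partial s'_y}\vev W_{s'}\right|\le\frac\Phi4\,|\cZ(s^{F'})|.
\label{quarter}
\end{equation}
The two terms in (\ref{ftc}) together contribute at most $\frac12\Phi|\cZ(s^{F'})|$. By (\ref{good}), this is at most $\Phi|\cZ(s^F)|$, and (\ref{claim}) is proved.

We next show that \emph{every $s$ is good}, by induction on the number of its non-zero entries. The case $s=0$ is trivial. Suppose $s_y\ne0$, so that $s^{\{y\}}$ is good by the inductive hypothesis. The derivation of (\ref{quarter}) from (\ref{claim}) used only that $s^{F'}$ is good, and did not use $y\in\partial X$. We may therefore apply it with $F$, $X$ and $W$ all empty, when $\Phi=1$. It gives
\[
|\cZ(s)-\cZ(s^{\{y\}})|\le\tfrac14|\cZ(s^{\{y\}})|.
\]
This implies (\ref{good}) for $F=\emptyset$. The remaining cases of (\ref{good}) involve fewer non-zero entries.

In particular $K\ne0$, and we may define
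\[
\vvev W_s=\vev W_s/\cZ(s).
\]
For a list of $k\ge1$ letters, apply (\ref{claim}) with $F$ empty, with $X$ the set of sites of the letters, and with $\theta_l=1/(2k)$. We find
\begin{equation}
|\vvev W_s|\le(Ek)^{k/2}.
\label{moments}
\end{equation}
The exact correlation functions thus obey a bound of gaussian form, with a constant that depends on neither $N$ nor $j$.

\section{Accuracy to All Orders}

We generate the loop expansion by acting repeatedly on the rightmost letter of a time-ordered list. If this letter is $c$, we use the last equation in (\ref{algebra}). Otherwise we use (\ref{SD}). For a list of length $k\ge1$, the resulting terms are of three kinds:
\begin{enumerate}
\item lists of length $k-2$, with no factor $\epsilon$, and coefficients of total size at most $Ek$;
\item lists of length $k-1$, with a factor $\epsilon$, and coefficients of total size at most $Ek$;
\item for each $e\ge1$, lists of length at most $\min(k+e,k+p)$, with a factor $\epsilon^e$, and coefficients of total size at most $E^e$.
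\end{enumerate}
None of the coefficients depends on $n$. Equating powers of $\epsilon$ in the formal series $\vvev W_s\sim\sum_m\epsilon^ma_m(W)$ expresses $a_m(W)$ in terms of coefficients with a smaller value of $k+2m$. Together with $a_m(\emptyset)=\delta_{m,0}$, this determines them all. The parity condition in the definition of $\cR_k$ shows that $a_m(W)=0$ when $k+m$ is odd.

We claim that, for a sufficiently large constant $\beta$ of type $E$,
\begin{equation}
\Big|\vvev W_s-\sum_{e<m}\epsilon^ea_e(W)\Big|\le\epsilon^mf(k,m),\qquad
f(k,m)=\beta^{k+2m}(k+m)^{(k+m)/2},
\label{gevrey}
\end{equation}
with $f(0,0)=1$. For $m=0$ this is (\ref{moments}), and for $k=0$ it is trivial. Otherwise we use induction on $k+2m$. After division by $\epsilon^m$, the remainders of the first kind of term, the second kind, and the third kind with $e\le m$, are bounded respectively by
\begin{align*}
Ek\,f(k-2,m)&\le E\beta^{-2}f(k,m),\\
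Ek\,f(k-1,m-1)&\le E\beta^{-3}f(k,m),\\
\sum_{e=1}^mE^ef(k+e,m-e)&\le f(k,m)\sum_{e\ge1}(E/\beta)^e.
\end{align*}
For the terms with $e>m$ we use (\ref{moments}) directly. When $\epsilon E\le1/2$, they contribute at most
\[
\epsilon^{-m}\sum_{e>m}(\epsilon E)^e\,\big(E(k+p)\big)^{(k+p)/2}\le E^{k+m}k^{k/2},
\]
with a larger $E$ on the right. For $\beta$ large enough, each of the four bounds is at most $f(k,m)/4$. This proves (\ref{gevrey}).

We now turn on all the couplings together. Since $\cZ$ never vanishes, (\ref{ds}) gives
\begin{equation}
\ln\frac K{K_{\rm scl}}=-i\int_0^1d\sigma\int_0^Tdt\sum_y\Big\{\vvev{Q_y(t)+V_y(t)}_{\sigma\mathbf 1}-\overline Q_y(t)\Big\},
\label{lnK}
\end{equation}
where $\overline Q_y$ is also evaluated at $s=\sigma\mathbf 1$. This formula fixes the branch of the logarithm.

The term of order $\epsilon^0$ in the braces vanishes, because $a_0(Q_y)=\overline Q_y$. The odd powers of $\epsilon$ vanish by parity. We define $L_k$ by inserting the coefficient of $\epsilon^{2k}$ into (\ref{lnK}). Since $V_y$ is of type $\cR_2$, its terms are estimated just as those of the third kind above. The remainder at order $\epsilon^{2r}$ is therefore at most
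\[
NE\,\epsilon^{2r}f(2,2r)\le N\,r!\,(E/n)^r.
\]
This is (\ref{main}), and the proof of the theorem is complete.

At short times, assumption (b) can be replaced by a much weaker one. Suppose that at every site the two endpoints are at least an angle $\kappa$ away from being antipodal. A constant element of $SL(2,\mathbb C)$, of norm at most $C/\kappa$, moves both endpoints to the south pole. Coefficients of $h$ that were bounded by one are now bounded by $C\kappa^{-2p}$. After rescaling the time interval to $[0,1]$, the theorem applies with $h^0=0$, provided that
\begin{equation}
|T|\le\kappa^{2p}/C.
\label{short}
\end{equation}
In this range (\ref{main}) holds with $E_*$ replaced by a constant, for all $j\ge C$, and $T$ may be complex.

\section{Two Examples}

\subsection*{Two-axis twisting}

Consider one spin with the twisting hamiltonian \cite{ku}
\begin{equation}
\hat H=\frac{\hat J_+^2+\hat J_-^2}{2(2j-1)},\qquad h=\tfrac14(m_1^2-m_2^2),
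\end{equation}
and put both endpoints at the south pole. This is an unstable fixed point, with $S=0$, $\sA=0$ and $\sB=\sC=1$. Hence
\begin{equation}
K_{\rm scl}=(\cosh T)^{-1/2}.
\end{equation}
Since $\bra0\hat H^2\ket0=n/[2(n-1)]$, we have
\[
\ln\frac K{K_{\rm scl}}=-\frac{T^2}{4(n-1)}+O(T^3).
\]
By the short-time form of the theorem, $n\ln(K/K_{\rm scl})$ converges to $L_1$ uniformly on a complex disc about $T=0$. Its Taylor coefficients therefore converge too, and $L_1=-T^2/4+O(T^3)$. Taking $N$ uncoupled copies shows that the error $O(N/j)$ cannot be improved.

The same example shows that the time scale $\ln j$ is sharp. Let $n=4\ell$, and label the basis states by $\nu$. The matrix element of $\hat H$ between $\nu$ and $\nu+2$ is proportional to
\[
\sqrt{(\nu+1)(\nu+2)(n-\nu)(n-\nu-1)}.
\]
The equation $\hat H\psi=0$ therefore has a solution $\psi=\sum_{k=0}^\ell\psi_k\ket{4k}$, with
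\begin{equation}
\psi_k^2=\frac{F_kF_{\ell-k}}{F_\ell},\qquad F_k=\prod_{a=0}^{k-1}\frac{(4a+1)(4a+2)}{(4a+3)(4a+4)}.
\end{equation}
The factors in $F_k$ are $1-1/a+O(a^{-2})$, so $(k+1)F_k$ lies between two positive constants. It follows that $\|\psi\|^2\le C\ln n$. Since $\psi_0=1$, the state $\ket0$ has weight at least $1/(C\ln n)$ at zero energy.

The Fourier transform of the triangle function is non-negative. Keeping only the zero-energy term in the spectral sum for $K$, we obtain
\begin{equation}
\int_{-\tau}^\tau\Big(1-\frac{|T|}\tau\Big)K(T)\,dT\ge\frac\tau{C\ln n}.
\end{equation}
If $|K|\le2K_{\rm scl}$ throughout $[0,\tau]$, the left-hand side is bounded by a constant, and so $\tau\le C\ln n$. The contribution of the single trajectory must therefore be wrong by more than a factor of two at some time before $C\ln j$.

\subsection*{The N\'eel state}

Now take a periodic box in $\mathbb Z^D$ with even sides, and the antiferromagnet
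\begin{equation}
\hat H=\frac1{2j}\sum_{\langle xy\rangle}\hat{\mathbf J}_x\cdot\hat{\mathbf J}_y,\qquad
h=\frac14\sum_{\langle xy\rangle}\bm_x\cdot\bm_y.
\end{equation}
Let $K(T)$ be the amplitude for the normalized N\'eel state to return to itself. This state is classically stationary, so assumption (b) holds at all times.

Fix $T_0$, evaluate $E_*$ at $T_0$, and suppose $2j\ge E_*$. Multiplying $h$ by a small phase is permitted by assumption (a). The theorem therefore applies in the sector $|T|\le T_0$, $|\arg T|\le1/E_*$, and by (\ref{short}) it also applies in a disc about the origin. On the union of these regions, $N^{-1}\ln K$ is analytic and bounded uniformly in $N$. Its Taylor coefficients at $T=0$ are proportional to the cumulants per site of $\hat H$ in a product state, and each of them is independent of the box once the box is large enough. By Vitali's theorem, the thermodynamic limit exists and is analytic in the interior of this region. \emph{There is thus no dynamical phase transition before the time $c\ln j$, in any dimension.}

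To evaluate the limit we use a static frame on each sublattice. As we saw in section four, this change of phases does not alter $Z_0$. In momentum space we have $\sA=D$ and $\sB=\sC=\sum_a\cos k_a$, and the spin-wave frequencies are given by $\omega_k^2=D^2-(\sum_a\cos k_a)^2$. The action is $S=ijNDT/2$. For $0\le T\le T_0$, we conclude that
\begin{equation}
\lim_{N\to\infty}\frac{\ln K}N=\frac i2(j+1)DT
-\frac12\int\frac{d^Dk}{(2\pi)^D}\,\ln\Big(\cos\omega_kT+\frac{iD}{\omega_k}\sin\omega_kT\Big)
+O\Big(\frac{E_*}j\Big),
\end{equation}
where the logarithm is continued from $T=0$. The Solari-Kochetov phase is the $1$ in $j+1$.

\section{Discussion}

We have shown that the propagator of Solari and Kochetov is the first term of a controlled expansion for the logarithm of the exact amplitude. The bounds do not deteriorate with the number of spins, so the thermodynamic limit may be taken before the semiclassical one. The extra phase enters the proof at one identifiable place. It makes the variation (\ref{dZ0}) of the gaussian amplitude equal to the contraction of the normally ordered operator $Q_y$. Without this equality, (\ref{ds}) would contain a term of order one that does not involve the letters of $W$, and the dissection would gain no small factor.

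The result has limitations. Beyond the short-time range (\ref{short}), the final spins must lie within $e^{-C(1+T)}$ of their classical positions. Some restriction is unavoidable, since $K$ is a polynomial in $\bar\zeta_f$ and has zeros, but we have not tried to find the largest allowed region or the best constant $C_*$. Our first example shows that the accuracy uniform in time anticipated in \cite{spg} cannot hold for the contribution of one trajectory. It does not rule out such a statement for a suitable sum over trajectories, and we have proved nothing about that sum.

\appendix

\section{Existence of the complex trajectory}

Here we establish (\ref{close}). All norms in this appendix are maximum norms over sites. By assumption (b), we have $v_{f,x}g_x^0(T)\propto(\bar\eta_{f,x},1)$ with $\|\bar\eta_f\|\le\delta$. We solve (\ref{frame}) with the initial value
\[
g_x(0)=g_x^0(0)\begin{pmatrix}1&0\\-\alpha_x&1\end{pmatrix}.
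\]
This obeys the first condition in (\ref{bc}) for every $\alpha$, and it parametrizes all nearby initial points that do so.

The right-hand side of (\ref{frame}) is a polynomial in the entries of $g$ at a bounded number of sites. Its Lipschitz constant near $SU(2)^\Lambda$ is therefore at most $C$. If $\|\alpha\|+\delta\le1/E$, Gronwall's inequality shows that the solution exists on $[0,T]$ and obeys
\begin{equation}
\|g-g^0\|\le E(\|\alpha\|+\delta).
\label{gronwall}
\end{equation}

Define $\Psi(\alpha)$ by $\bra\dn g_x(T)^{-1}g_x^0(T)\propto(\Psi_x,1)$. The second condition in (\ref{bc}) is then $\Psi(\alpha)=\bar\eta_f$. The map $\Psi$ is bounded and holomorphic in $\alpha$ and in $h-h^0$, on a ball of radius $1/E$. At the centre of this ball it vanishes, and its derivative in $\alpha$ is the block $M_{22}^0(T)$ for the real trajectory. Cauchy's estimates, on a smaller ball, give
\[
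\|\Psi(0)\|\le E\delta,\qquad\|\partial_\alpha\Psi-M_{22}^0\|\le E(\|\alpha\|+\delta).
\]
The bound (\ref{decay}) applies to the real trajectory without any use of (\ref{close}). Summing it over $x'$ gives $\|(M_{22}^0)^{-1}\|\le E$. The map
\[
\alpha\mapsto\alpha-(M_{22}^0)^{-1}\big(\Psi(\alpha)-\bar\eta_f\big)
\]
is therefore a contraction of a ball of radius $1/E$ into itself, once $\delta$ is small enough. Its unique fixed point has $\|\alpha\|\le E\delta$, and (\ref{close}) follows from (\ref{gronwall}). Uniqueness in the theorem refers to this ball. By the implicit function theorem, the trajectory depends holomorphically on $\zeta_i$ and $\bar\zeta_f$.

\section{Bound for an isolated cluster}

Here we prove (\ref{apriori}). A letter takes the basis state $\ket\nu$ to a multiple of $\ket\nu$ or $\ket{\nu\pm1}$, and the multiplier is at most $\sqrt{\nu+1}$ and at most $\sqrt n$. In particular, $\epsilon$ times a letter has norm at most one.

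Let $O$ be $n\Op$ of one of the monomials that occur in $h'_y$. Every term (\ref{monomial}) in $O$ has at most two more letters than powers of $\epsilon$. All these terms shift each $\nu_x$ by the same integer $k_x$, with $\sum_x|k_x|\le p$. Thus $O$ is a weighted shift whose weights are at most $C\sum_{x\in\Delta_y}(\nu_x+1)$. The Cauchy-Schwarz inequality gives
\begin{equation}
|\bra\varphi O\ket\varphi|\le C\sum_{x\in\Delta_y}\bra\varphi(\nu_x+1)\ket\varphi.
\label{form}
\end{equation}

Let $\psi(t)$ be the vector obtained by evolving $\ket0$ and applying the letters of $W$ as their times are reached. We put
\[
\varphi(t)=\mathcal W(t)\psi(t),\qquad\mathcal W=\exp\sum_{x\in X}\lambda_x\nu_x,\qquad
\lambda_x=\lambda(t)\Big(2-\sum\theta_l\Big),\qquad\lambda(t)=\tfrac12e^{-C_1t},
\]
where the last sum is over the letters already applied at $x$. Thus $\lambda\le\lambda_x\le2\lambda\le1$.

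Conjugation by $\mathcal W$ multiplies $O$ by $\exp\sum_x\lambda_xk_x$, which differs from one by at most $C\lambda$. Moreover, $\hat H_s$ differs from a hermitian operator by monomials with coefficients at most $\delta'$. Between the letters, (\ref{form}) therefore gives
\[
\frac12\frac d{dt}\|\varphi\|^2\le-C_1\lambda\sum_{x\in X}\bra\varphi\nu_x\ket\varphi
+C_2(\lambda+\delta')\sum_{x\in X}\bra\varphi(\nu_x+1)\ket\varphi,
\]
with $C_2$ independent of $C_1$. We choose $C_1=2C_2$, and require $\delta'\le\lambda(T)$. The terms containing $\nu_x$ are then non-positive in total, so $\|\varphi\|$ grows by at most a factor $e^{CT|X|}$ over all these intervals together.

When the letter $w_l$ is applied, $\lambda_{x_l}$ drops by $\lambda\theta_l$. The norm of $\varphi$ is then multiplied by at most
\[
C\sup_{\nu\ge0}\sqrt{\nu+1}\,e^{-\lambda\theta_l\nu}\le C(\lambda\theta_l)^{-1/2}\le E\,\theta_l^{-1/2}.
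\]
Finally, $\|\varphi(0)\|=1$ before any letter is applied, and $|\langle0|\psi(T)\rangle|=|\langle0|\varphi(T)\rangle|\le\|\varphi(T)\|$. Dividing by $Z_0(s)$ and using (\ref{Z0bound}) gives (\ref{apriori}).

\end{document}
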